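\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\pcr}{pcr}
\DeclareMathOperator{\cw}{cw}

\title{A short elementary proof that $\crn(G)=O(\pcr(G)^{3/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sol\'e Pi proved that the crossing number and the pair crossing number of every graph satisfy $\crn(G)=O(\pcr(G)^{3/2})$. His proof rests on the optimal separator theorem for string graphs, whose known proof uses multicommodity flows and metric embeddings. We prove $\crn(G)\le 80\pcr(G)^{3/2}$ from scratch in about two pages, using only textbook facts about plane graphs. The argument also gives short proofs of the separator theorem itself and of Sol\'e Pi's bound on cutwidth.
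\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph $G$, the vertices are distinct points of the plane, and the edges are simple arcs that avoid all vertices other than their ends. Two edges have finitely many common interior points, all of them proper crossings, and no three edges share an interior point. The \emph{crossing number} $\crn(G)$ is the least number of crossing points in a drawing of $G$. The \emph{pair crossing number} $\pcr(G)$ is the least number of pairs of edges that cross.

We give a new proof of the following theorem. Apart from the explicit constants, it is the main theorem of Sol\'e Pi \cite{SP}.

\begin{theorem}\label{main}
If $G$ has a drawing with $k$ crossing pairs of edges, in which $\ell$ edges are crossed, then $\crn(G)\le 40\,\ell\sqrt{k}$. In particular, since $\ell\le 2k$, every graph $G$ satisfies
\[\crn(G)\le 80\pcr(G)^{3/2}.\]
\end{theorem}

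\paragraph{Previous results.}
Write $k=\pcr(G)$. Pach and T\'oth \cite{PT} proved $\crn(G)\le 2k^2$, and Valtr \cite{V} proved $O(k^2/\log k)$. T\'oth \cite{T} obtained $O(k^{7/4}\log^{3/2}k)$ by recursing on separators of \emph{string graphs}, the intersection graphs of curves in the plane. Better separators gave $O(k^{3/2}\log^2k)$ (Matou\v{s}ek \cite{M}) and $O(k^{3/2}\log k)$ (Karl and T\'oth \cite{KT}). Sol\'e Pi's $O(k^{3/2})$ is the best bound we know of. The only earlier proof of it that we know has three parts.

\begin{enumerate}
\item[(a)] Every string graph with $m$ edges has a balanced separator of size $O(\sqrt m)$. Fox and Pach \cite{FP} conjectured this, and \cite{SP} quotes it from Lee \cite{L}. An error in Lee's proof was found in 2024. The theorem was proved in October 2026, in much greater generality, by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak \cite{DRSW}, who also give this history. They use a multicommodity flow bound of Korhonen and Lokshtanov \cite{KL} to obtain a metric. They embed this metric in the line with bounded average distortion, using a structural theorem on fat minors, and round the embedding to a separator.
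\item[(b)] Auxiliary curves are added, so that the separator balances crossing pairs instead of curves.
\item[(c)] The separated parts are redrawn recursively. The removed edges are put back by T\'oth's procedure of repeated rerouting under a lexicographic potential.
\end{enumerate}

\paragraph{What is new.}
Our contribution is the proof; the exponent is unchanged. We quote no separator theorem, not even the planar one, and we use no flows, linear programming duality or metric embedding theorems.

Parts (a) and (b) are replaced by Lemmas \ref{three} and \ref{sep}. These follow the plan of Lipton and Tarjan \cite{LT}: cut along distance levels, and then along a few paths from a root. Two observations make this plan work for curves. First, the right length of a path is the number of \emph{distinct} curves it meets. Second, although shortest paths for this length need not form a tree, a parity argument shows that no tree is needed.

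Part (c) is replaced by the choice of one spanning tree (Lemma \ref{tree}). The graph is then redrawn just once, by chords in discs.

\paragraph{Borrowed ideas.}
The shifted levels in Lemma \ref{sep} are a standard device, as in Baker \cite{B}. For paths in a spanning tree, Lemma \ref{three} is a form of the Lipton--Tarjan fundamental cycle lemma; see also Thorup \cite{Th}. Our proof for arbitrary walks is modelled on Gromov's mod $2$ coning argument \cite{G,DKW}. Recursing on separators is T\'oth's idea \cite{T}, and balancing the number of crossing pairs is Sol\'e Pi's \cite{SP}.

\section{Three walks}

All plane graphs are finite and simple. Two walks or subgraphs \emph{meet} if they share a vertex. We write $+$ for the symmetric difference of sets.

In a plane triangulation, every face (including the outer one) is bounded by a triangle, and every edge lies on two faces. For a set $A$ of faces, let $\partial A$ be the set of edges that lie on exactly one face of $A$. Then $\partial(A+A')=\partial A+\partial A'$. An edge set $E$ with even degree at every vertex equals $\partial A$ for exactly two sets $A$. These are complementary, and we call them the \emph{sides} of $E$. (To find one, decompose $E$ into cycles and add their insides. There are only two because the dual graph is connected.)

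\begin{lemma}\label{three}
Let $o$ be a vertex of a plane graph $\Gamma$, and for each vertex $x$ let $P_x$ be any walk from $o$ to $x$. Let $\mathcal B$ be a family of nonempty connected subgraphs of $\Gamma$, any two of which meet. Then there are vertices $x,y,z$, not necessarily distinct, such that $P_x\cup P_y\cup P_z$ meets every member of $\mathcal B$.
\end{lemma}

\begin{proof}
Suppose not. Then $\Gamma$ has more than three vertices, and by adding edges we may assume that it is a triangulation.

For an edge $xy$, the walks $P_x$, $P_y$ and the edge $xy$ form a closed walk. Let $E_{xy}$ be the set of edges that it uses an odd number of times. This set has even degree at every vertex. Let $U_{xy}$ be the union of the members of $\mathcal B$ that miss $P_x\cup P_y$. It is nonempty and connected, and none of its vertices is an end of an edge of $E_{xy}$. Hence all faces incident with vertices of $U_{xy}$ belong to the same side of $E_{xy}$. Let $A_{xy}=A_{yx}$ be the other side.

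We claim that every face $t$, with vertices $x,y,z$, satisfies
\begin{equation}\label{eq}
A_{xy}+A_{yz}+A_{zx}=\{t\}.
\end{equation}
The boundary of the left side is $E_{xy}+E_{yz}+E_{zx}=\{xy,yz,zx\}$, because each of $P_x,P_y,P_z$ is counted twice. So the left side is $\{t\}$ or its complement. Take $B\in\mathcal B$ missing $P_x\cup P_y\cup P_z$, and a face $t'$ incident with a vertex of $B$. Then $t'\ne t$, since $B$ misses $x,y,z$. Also $t'$ is in none of $A_{xy},A_{yz},A_{zx}$. This rules out the complement and proves \eqref{eq}.

Now add \eqref{eq} over all faces $t$. On the left every $A_{xy}$ occurs twice, so the sum is empty. On the right the sum is the set of all faces, a contradiction.
\end{proof}

\section{Halving the number of meeting pairs}

A \emph{string family} is a set $F$ of paths in a plane graph, called \emph{strings}, such that no vertex lies on three of them. Let $m(F)$ be the number of unordered pairs of distinct strings that meet. We call $F$ \emph{connected} if the graph $\bigcup F$ is connected. The \emph{components} of $F$ are its maximal connected subfamilies. They partition $F$, and their unions are pairwise disjoint.

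\begin{lemma}\label{sep}
Let $F$ be a connected string family with $m=m(F)\ge1$. There is $S\subseteq F$ with $|S|\le 5\sqrt m+6\le 11\sqrt m$ such that every component $F'$ of $F\setminus S$ has $m(F')\le m/2$.
\end{lemma}

\begin{proof}
Call a subfamily $B\subseteq F$ \emph{heavy} if it is connected and $m(B)>m/2$. Any two heavy subfamilies share a string. We need a small set $S$ that contains a string of each of them.

\smallskip\noindent\emph{Step 1: cut along levels.}
Fix a vertex $o$ of $\Gamma=\bigcup F$. For each vertex $x$, choose a walk $P_x$ from $o$ to $x$ in $\Gamma$ that meets as few distinct strings as possible, and let $\rho(x)$ be their number. Let $d(s)$ be the number of other strings that meet the string $s$. If $x$ and $y$ lie on $s$, then extending $P_x$ along $s$ shows that
\begin{equation}\label{lip}
\rho(y)\le\rho(x)+d(s).
\end{equation}
Pick $\theta\in[0,1)$ uniformly at random, and let the \emph{level} of $x$ be $\lfloor\theta+\rho(x)/\sqrt m\rfloor$. Let $Z$ be the set of strings on which the level is not constant. By \eqref{lip}, a string $s$ is in $Z$ with probability at most $d(s)/\sqrt m$. Since $\sum_s d(s)=2m$, we can fix $\theta$ so that $|Z|\le2\sqrt m$.

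If $F\setminus Z$ has no heavy component, take $S=Z$. Otherwise let $C$ be a heavy component. Every heavy subfamily of $F\setminus Z$ shares a string with $C$, and so is contained in $C$. The level is constant on each string of $C$, and hence on the connected graph $\bigcup C$. Thus any two values of $\rho$ on $\bigcup C$ differ by less than $\sqrt m$.

\smallskip\noindent\emph{Step 2: find walks that meet few strings of $C$.}
Let $x$ be a vertex of $\bigcup C$, and let $q$ be the first vertex of $P_x$ in $\bigcup C$. The part of $P_x$ up to this first visit meets at least $\rho(q)$ strings. At most two of these are in $C$, since any that is in $C$ must contain $q$. So, of the $\rho(x)$ strings met by $P_x$, at most
\[\rho(x)-(\rho(q)-2)<\sqrt m+2\]
are in $C$. Put $Q_x=P_x$.

For a vertex $x$ outside $\bigcup C$, take a path in $\Gamma$ that ends at $x$ and has only its first vertex $x'$ in $\bigcup C$. Let $Q_x$ be $P_{x'}$ followed by this path. Now, for every vertex $x$ of $\Gamma$, the walk $Q_x$ goes from $o$ to $x$ and meets at most $\sqrt m+2$ strings of $C$.

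\smallskip\noindent\emph{Step 3: cut along three walks.}
Apply Lemma \ref{three} to the walks $Q_x$ and the subgraphs $\bigcup B$, where $B$ ranges over the heavy subfamilies of $C$. Let $S$ consist of $Z$ and the strings of $C$ met by the three resulting walks. Then $S$ contains a string of every heavy subfamily of $F$, and $|S|\le2\sqrt m+3(\sqrt m+2)$.
\end{proof}

\section{Redrawing along a tree}

If $T$ is a spanning tree of $\bigcup F$ and $s\in F$, the \emph{route} of $s$ is the path in $T$ between the two ends of $s$.

\begin{lemma}\label{tree}
For every connected string family $F$, the graph $\bigcup F$ has a spanning tree for which at most $40|F|\sqrt{m(F)}$ pairs of strings have routes that meet.
\end{lemma}

\begin{proof}
We use induction on $m=m(F)$. If $m=0$, then $F$ is a single string and there is nothing to prove. Otherwise take $S$ from Lemma \ref{sep}, and let $F_1,\dots,F_r$ be the components of $F\setminus S$. Induction gives a spanning tree $T_i$ of each $\bigcup F_i$. These trees are disjoint, so their union extends to a spanning tree $T$ of $\bigcup F$.

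A string of $F_i$ has the same route in $T$ as in $T_i$. In particular, routes of strings from different $F_i$ do not meet. At most $|S||F|$ pairs include a string of $S$. So the number of pairs whose routes meet is at most
\[|S||F|+\sum_{i=1}^r40|F_i|\sqrt{m/2}\ \le\ \Bigl(11+\frac{40}{\sqrt2}\Bigr)|F|\sqrt m\ \le\ 40|F|\sqrt m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As usual, we may assume that the given drawing is polygonal. Around each vertex of $G$ take a small disc that meets the drawing only in that vertex and in radii. Let $\Sigma$ be the plane with the interiors of these discs removed. Each crossed edge meets $\Sigma$ in one arc. Placing vertices at the ends, bends and crossings of these arcs turns them into a string family $F$ with $|F|=\ell$ and $m(F)=k$. The ends of the strings are distinct, they have degree one in $\bigcup F$, and they are the only points of $\bigcup F$ on the boundary of $\Sigma$.

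For each component $F_i$ of $F$, take the tree $T_i$ given by Lemma \ref{tree}. Thicken $T_i$ slightly within $\Sigma$ to a closed topological disc $D_i$. The discs $D_i$ are pairwise disjoint and miss the uncrossed edges. The ends of the strings of $F_i$ lie on the boundary of $D_i$.

Identify $D_i$ with a round disc by a homeomorphism, and replace each string of $F_i$ by the chord between its ends. Perturb the chords slightly to remove triple points. Together with the radii and the uncrossed edges, this gives a drawing of $G$ whose only crossings are between chords of the same disc.

Two chords of $D_i$ cross at most once, and only if their ends alternate around the boundary of $D_i$. In that case the two corresponding routes meet, by the Jordan curve theorem, since they join the same ends within $D_i$. Therefore
\[\crn(G)\le\sum_i40|F_i|\sqrt{m(F_i)}\le40\,\ell\sqrt k.\qedhere\]
\end{proof}

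The new drawing leaves the uncrossed edges unchanged and uncrossed, and it keeps the other edges in an arbitrarily small neighbourhood of their original union. So we also recover the full redrawing lemma of \cite{SP}.

\section{Two by-products}

Neither result in this section is needed for Theorem \ref{main}. The first is the separator theorem for string graphs \cite{FP,L,DRSW}, with a small explicit constant.

\begin{corollary}
Every string graph with $n$ vertices and $m$ edges has a set of at most $5\sqrt m+6$ vertices whose removal leaves no component with more than $n/2$ vertices.
\end{corollary}

\begin{proof}
By passing to a largest component, we may assume that the graph is connected. The case $m=0$ is trivial. It is standard that a string graph can be represented by polygonal arcs with finitely many intersection points, no three arcs sharing a point (see \cite{M2}). Such arcs form a string family. Repeat the proof of Lemma \ref{sep}, now calling a connected subfamily heavy if it has more than $n/2$ strings. That proof uses only that heavy subfamilies are connected and that any two of them share a string.
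\end{proof}

The \emph{cutwidth} $\cw(G)$ is the minimum, over linear orders of the vertices, of the largest number of edges between an initial segment and its complement. The next result is the second theorem of \cite{SP}. It implies the same bound for the bisection width.

\begin{corollary}
If $G$ has degrees $d_1,\dots,d_n$, then $\cw(G)\le40\sqrt{\pcr(G)+\sum_i\binom{d_i}2}$.
\end{corollary}

\begin{proof}
Take a drawing with $\pcr(G)$ crossing pairs. In a small disc around each vertex, detach the incident edges from the vertex and redraw their ends so that they cross pairwise, without triple points. The edges now form a string family $F$ with $m(F)\le\pcr(G)+\sum_i\binom{d_i}2$, in which adjacent edges of $G$ meet.

We show by induction on $|F'|$ that the subgraph of $G$ formed by any $F'\subseteq F$ has cutwidth at most $\max\{1,40\sqrt m\}$, where $m=m(F')$. This is clear if $|F'|\le1$. Different components of $F'$ give vertex-disjoint subgraphs of $G$, and the cutwidth of a disjoint union is the largest cutwidth of a part. So we may assume that $F'$ is connected and $m\ge1$. Take $S$ from Lemma \ref{sep}; it is necessarily nonempty. Restoring the edges of $S$ raises the cutwidth by at most $|S|$, so the cutwidth is at most $11\sqrt m+40\sqrt{m/2}\le40\sqrt m$.

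This proves the stated inequality whenever the expression under its square root is positive. If that expression is zero, then $G$ has maximum degree at most one and $\cw(G)\le1$; in this trivial case the right side of the corollary is to be read as $1$.
\end{proof}

\end{document}
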